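\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.85cm,footskip=1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\ch}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Extensions and the Haagerup property]{Extensions of group $C^*$-algebras, the Haagerup property and property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countable group with the Haagerup property, or more generally one which acts on a tree with stabilizers of this kind. We show that every extension of $C^*_r(G)$ by a stable $\sigma$-unital $C^*$-algebra becomes asymptotically split after addition of an invertible extension. The same holds for $C^*(G)$ and for all crossed products of separable nuclear $C^*$-algebras by $G$. In contrast, $C^*_r(G)$ has an extension which is not semi-invertible whenever $G$ contains an infinite hyperlinear group with property (T).
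\end{abstract}

\maketitle

\section{Introduction}

Extensions of a non-nuclear $C^*$-algebra need not have inverses. By a theorem of Haagerup and Thorbj{\o}rnsen, \cite{HT}, this happens already for extensions of $C^*_r(\mathbb F_2)$ by the compact operators $\K$. Manuilov and Thomsen, \cite{MT1}, \cite{MT2}, proposed to regard an extension as trivial when it is \emph{asymptotically split}, meaning that its quotient map has a family of sections which form an asymptotic homomorphism in the sense of \cite{CH}. An extension is \emph{semi-invertible} when it is a direct summand of an asymptotically split one. Not all extensions are semi-invertible: one of Wassermann's examples from \cite{W} is not, cf. \cite{MT3}. For reduced group $C^*$-algebras, however, the results so far have all been positive. After an example of Manuilov, \cite{M}, Thomsen proved in \cite{Th} that all extensions of $C^*_r(\mathbb F_n)$ by $\K$ are semi-invertible. Seebach and Thomsen, \cite{ST}, extended this to free products of amenable groups and arbitrary stable $\sigma$-unital ideals. The furthest results we know of are in \cite{MT4}. They cover amalgamated free products of two amenable groups over a finite subgroup, subject to a condition in $KK$-theory, and direct products of these with $\mathbb Z^k$ and finite groups. That paper also treats full $C^*$-algebras of amalgamations over amenable subgroups.

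All the groups whose reduced $C^*$-algebras are handled in these papers have the Haagerup property. We show here that this property alone suffices. The result extends to amalgamated free products and HNN extensions of such groups over arbitrary subgroups, to many group extensions, and to full and reduced crossed products. We also show that it does not extend to all groups. For example, $C^*_r(SL_3(\mathbb Z))$ has an extension which is not semi-invertible. For lattices in simple Lie groups the two results together give a complete answer.

The proofs in \cite{Th}, \cite{ST} and \cite{MT4} depend on a norm-continuous path of representations which removes a copy of the trivial representation, and this path is built from the free product structure. We use a path of asymptotic representations instead. The main new ingredient is Lemma \ref{key}. High tensor powers of a mixing representation need not be weakly contained in the regular representation, but the lemma shows that they almost are on certain subspaces of exponential dimension. These subspaces are large enough for the tensor powers to be glued together along them. As in \cite{ST}, we combine K-amenability, \cite{C}, with a theorem of Dadarlat and Eilers, \cite{DE}, to arrange that the extension we add is invertible. It follows that the extensions modulo the asymptotically split ones form the usual $KK$-group.

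As a by-product we find non-invertible extensions of $C^*_r(G)$ by $\K$ for every non-amenable hyperlinear group $G$ with the Haagerup property. The usual route to such extensions goes through strongly convergent matrix models, cf. \cite{HT}, \cite{GKMP}, which are not needed here.

\section{The results}

Groups are countable and discrete. Their representations are unitary and, apart from one ultraproduct, act on separable Hilbert spaces. We write $q : M(B) \to Q(B)$ for the quotient map and identify an extension with its Busby invariant. Tensor products of $C^*$-algebras are minimal.

\begin{thm}\label{main}
Let $G$ be a countable group which satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $G$ acts on a tree, and all vertex stabilizers have the Haagerup property.
\item[(b)] $G$ has normal subgroups $\{e\} = N_0 \subseteq N_1 \subseteq \dots \subseteq N_m = G$ such that $N_i/N_{i-1}$ has the Haagerup property and $G/N_i$ is exact for $i = 1, \dots, m$.
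\end{enumerate}
Let $G$ act on a separable nuclear $C^*$-algebra $D$, let $A$ be either $D \rtimes_r G$ or $D \rtimes G$, and let $B$ be a stable $\sigma$-unital $C^*$-algebra. Then every extension $\varphi : A \to Q(B)$ admits an invertible extension $\varphi' : A \to Q(B)$ for which $\varphi \oplus \varphi'$ is asymptotically split.
\end{thm}

Thus $\varphi'$ has a completely positive contractive lift, and there is an asymptotic homomorphism $(\pi_t)_{t \geq 1} : A \to M(B)$ with $q \circ \pi_t = \varphi \oplus \varphi'$ for every $t$. Every group with the Haagerup property, exact or not, satisfies both conditions. Condition (a) also covers $\mathbb Z^2 \rtimes SL_2(\mathbb Z)$, which does not have the Haagerup property, and (b) covers the pure braid groups and all semi-direct products $\mathbb F_n \rtimes \mathbb F_m$. Some hypothesis on $G$ is necessary:

\begin{thm}\label{T}
Let $G$ be a countable group containing an infinite hyperlinear subgroup with property (T). There are a separable stable $C^*$-algebra $B$ and an extension of $C^*_r(G)$ by $B$ which is not semi-invertible.
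\end{thm}

\begin{cor}
Let $G$ be a lattice in a connected non-compact simple Lie group with trivial centre. All extensions of $C^*_r(G)$ by stable $\sigma$-unital $C^*$-algebras are semi-invertible if and only if the Lie group is locally isomorphic to some $SO(n,1)$ or $SU(n,1)$.
\end{cor}

Indeed, $G$ has the Haagerup property in these two cases. In all other cases it is an infinite finitely generated linear group with property (T), cf. \cite{CCJJV}, \cite{BHV}, and in particular it is residually finite and hence hyperlinear.

The next theorem shows that asymptotic splittings cannot be replaced by splittings in Theorem \ref{main}, even when $B = \K$.

\begin{thm}\label{noninv}
Let $G$ be as in Theorem \ref{main}. If $G$ is hyperlinear and not amenable, then $C^*_r(G)$ has a non-invertible extension by $\K$.
\end{thm}

We do not know whether Theorem \ref{main} holds for all K-amenable groups. Nor do we know whether in Theorem \ref{T} one can take $B = \K$ or omit hyperlinearity.

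\bigskip

The following lemma reduces Theorem \ref{main} to the construction of a homotopy. For homotopies of genuine extensions it is due to Manuilov and Thomsen, cf. Theorem 2.1 of \cite{MT4}. As stated it is a case of a homotopy lifting theorem of Shulman, \cite{Sh}. We include a short proof, which like hers uses a mapping cylinder.

\begin{lemma}\label{lifting}
Let $A$ be separable and let $\Psi_t : A \to C([0,1],Q(B))$, $t \geq 1$, be an asymptotic homomorphism consisting of linear contractions. Assume that there are $*$-homomorphisms $\Lambda : A \to M(B)$ and $\psi : A \to Q(B)$ such that $\Psi_t(a)(0) = q(\Lambda(a))$ and $\Psi_t(a)(1) = \psi(a)$ for all $t$ and $a$. Then $\psi$ is asymptotically split.
\end{lemma}

\begin{proof}
Choose a separable unital $C^*$-algebra $M \subseteq M(B)$ such that $\Lambda(A) \subseteq M$ and $q(M)$ contains all $\Psi_t(a)(s)$. Set $J = M \cap B$. Then $(\Psi_t,\Lambda)$ is an asymptotic homomorphism into
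$$
Z = \{(f,m) \in C([0,1],q(M)) \oplus M : f(0) = q(m)\} \simeq C([0,1],M)/C_0((0,1],J).
$$
Let $\mathcal A$ consist of the $x \in C_b([1,\infty),M)$ for which $q \circ x$ is constant, and let $(h_r)_{r \geq 1}$ be a continuous approximate unit in $J$ which is quasi-central in $M$. The formula $f \otimes m \mapsto (f(1-h_r)m)_r$ defines a $*$-homomorphism $C([0,1],M) \to \mathcal A/C_0([1,\infty),J)$ which annihilates $C_0((0,1],J)$. A Bartle--Graves section turns it into an equi-continuous asymptotic homomorphism $\beta_r : Z \to M$ with $q(\beta_r(f,m)) = f(1)$.

By the composition procedure of \cite{CH}, the maps $\beta_{r(t)} \circ (\Psi_t,\Lambda)$ form an asymptotic homomorphism on a dense $*$-subalgebra of $A$ when $r(t)$ increases fast enough, and they determine a $*$-homomorphism $A \to \mathcal A/C_0([1,\infty),J)$. Its composition with $q$ is $\psi$, so another Bartle--Graves section gives the asymptotic splitting.
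\end{proof}

We denote the trivial representation of $G$ by $\one$, the left regular representation by $\lambda$, and the sum of countably infinitely many copies of a representation $\pi$ by $\pi^\infty$. A representation is \emph{tempered} when it is weakly contained in $\lambda$, and \emph{mixing} when its matrix coefficients vanish at infinity. The Haagerup property means that there is a mixing representation with almost invariant vectors. The letter $F$ will always denote a finite symmetric subset of $G$ containing $e$. When $W$ is a subspace of the space of a representation $\pi$, we write $FW$ for the span of $\pi(F)W$.

\begin{defn}
An \emph{$(F,\eps)$-chain} consists of representations $\pi_0, \dots, \pi_N$ of $G$ on spaces $H_0, \dots, H_N$, finite-dimensional subspaces $W_j \subseteq H_j$ and isometries $V_j : H_j \to H_{j+1}$ such that
$$
V_j(FW_j) \subseteq W_{j+1} \quad \text{and} \quad \left\| \left(\pi_{j+1}(g)V_j - V_j\pi_j(g)\right)|_{FW_j} \right\| \leq \eps
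$$
for $g \in F$ and $j < N$. For representations $\theta$ and $\pi$ we write $\theta \ch \pi$ when for all $F$, all $\eps > 0$ and all finite-dimensional subspaces $W$ of the space of $\theta$ there is an $(F,\eps)$-chain with $\pi_0 = \theta$, $W_0 = W$ and $\pi_N \simeq \pi^\infty$.
\end{defn}

Note that there is no bound on the length $N$ of the chain.

\begin{lemma}\label{formal}
If $\theta \ch \pi$, then $\theta \otimes \theta' \ch \pi \otimes \theta'$ for every $\theta'$. The relation $\ch$ is transitive. If $\one \ch \lambda$, then $\theta \ch \lambda$ for every $\theta$.
\end{lemma}

\begin{proof}
In the definition it is enough to consider subspaces $W$ of a given dense subspace, because a chain may begin with a step where $\pi_1 = \pi_0$ and $V_0$ is a unitary close to $1$ which carries $FW$ into that subspace. For the first assertion we may therefore assume that $W \subseteq W' \otimes W''$ with $W'$ and $W''$ finite-dimensional. A chain $(\pi_j,W_j,V_j)$ starting from $(\theta,W')$ gives the chain $(\pi_j \otimes \theta', W_j \otimes F^jW'', V_j \otimes 1)$, whose first subspace can be shrunk to $W$. In particular $\pi \ch \pi'$ implies $\pi^\infty \ch \pi'$, so transitivity follows by concatenation. The last assertion follows from the first and Fell's absorption principle.
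\end{proof}

The next lemma is the central point. Its proof is a local version of the spectral radius argument of Cowling, Haagerup and Howe, \cite{CHH}.

\begin{lemma}\label{key}
Let $\pi$ be a mixing representation of $G$ on $H$. Let $\xi_1, \dots, \xi_m \in H$ be orthonormal vectors such that the Gram matrix of the family $(\pi(g)\xi_i)_{g \in G,\, i \leq m}$ is bounded below by some $c \in (0,1]$. Let $L$ be the span of $\xi_1, \dots, \xi_m$, fix $F$, and define $L_j \subseteq H^{\otimes j}$ by
$$
L_0 = \mathbb C, \qquad L_{j+1} = L \otimes FL_j .
$$
For every $\eps > 0$ there are an $N$ and an isometry $V : H^{\otimes N} \to \ell^2(G) \otimes \ell^2$ such that
$$
\left\|\left(\lambda^\infty(g)V - V\pi^{\otimes N}(g)\right)|_{FL_N}\right\| \leq \eps, \quad g \in F.
$$
\end{lemma}

\begin{proof}
Set $b = \max\{|F|,m,2\}$ and choose $k \in \mathbb N$ so large that $\eta = (b^5/c)^{1/(2k)} - 1$ satisfies $6\eta \leq \eps^2$. Let $G_0$ be the subgroup generated by $F$. Since $\pi$ is mixing there is an $R \in \mathbb N$ such that $|\langle \pi(g)\xi_i,\xi_i\rangle| \leq b^{-k}$ for all $i$ and all $g \in G_0 \setminus F^R$. Set $N = R+4$, $\omega = \pi^{\otimes N}$ and $E = F^2L_N$.

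The space $E$ is spanned by a set $X$ of at most $b^{2N+2}$ vectors of the form
$$
w = \pi(x_1)\xi_{i_1} \otimes \dots \otimes \pi(x_N)\xi_{i_N}, \qquad x_1, \dots, x_N \in F^{N+2},
$$
and the Gram matrix of $X$ is bounded below by $c^N$. For $w \in X$ put
$$
f_w(g) = \langle \omega(g)w,w\rangle = \prod_{l=1}^N \left\langle \pi(x_l^{-1}gx_l)\xi_{i_l},\xi_{i_l}\right\rangle .
$$
If $g \in G_0 \setminus F^{3N}$, then none of the elements $x_l^{-1}gx_l$ is in $F^R$, so $|f_w(g)| \leq b^{-kN}$. Hence
\begin{equation}\label{l2}
\sum_{g \in F^{2kN}} |f_w(g)|^2 \leq b^{3N} + b^{2kN}b^{-2kN} \leq b^{4N}.
\end{equation}

Let $n \in \mathbb N$ and $y = \sum_{g \in F} y_g \otimes g \in M_n \otimes \mathbb CG$. We write $\lambda(y)$ for $(\id \otimes \lambda)(y)$, and similarly for $\omega$. Assume that $\|\lambda(y)\| \leq 1$. The element $z = (y^*y)^{kN} = \sum_g z_g \otimes g$ is supported in $F^{2kN}$, and for $\zeta \in \mathbb C^n$ we have $\sum_g \|z_g\zeta\|^2 = \|\lambda(z)(\zeta \otimes \delta_e)\|^2 \leq \|\zeta\|^2$. By (\ref{l2}) and the Cauchy--Schwarz inequality,
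$$
\left\|\omega(z)^{1/2}(\zeta \otimes w)\right\|^2 = \sum_g \langle z_g\zeta,\zeta\rangle f_w(g) \leq b^{2N}\|\zeta\|^2 .
$$
A unit vector $v = \sum_{w \in X} \zeta_w \otimes w$ in $\mathbb C^n \otimes E$ satisfies $\sum_w \|\zeta_w\|^2 \leq c^{-N}$. Using Jensen's inequality for the first step, we obtain
$$
\|\omega(y)v\|^{2kN} \leq \left\|\omega(z)^{1/2}v\right\|^2 \leq b^{2N}\Big(\sum_w \|\zeta_w\|\Big)^2 \leq b^{2N}|X|c^{-N} \leq (b^5/c)^N .
$$
Thus $\|\omega(y)v\| \leq 1 + \eta$.

It follows that the unital self-adjoint map $\Phi : \operatorname{span}\lambda(F) \to B(E)$ which takes $\lambda(g)$ to the compression of $\omega(g)$ has $\|\Phi\|_{cb} \leq 1+\eta$. Such a map is within $2\eta$ of a unital completely positive map, cf. Appendix B of \cite{BO}. The latter extends to $C^*_r(G)$ by Arveson's theorem, and by Glimm's lemma the extension is a pointwise limit of compressions of $\lambda^\infty$, cf. Section 1.7 of \cite{BO}. So there is an isometry $V : E \to \ell^2(G) \otimes \ell^2$ with $\|V^*\lambda^\infty(g)V - \Phi(\lambda(g))\| \leq 3\eta$ for $g \in F$. When $v \in FL_N$ is a unit vector and $g \in F$, we have $\omega(g)v \in E$, and therefore
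$$
\|\lambda^\infty(g)Vv - V\omega(g)v\|^2 = 2 - 2\operatorname{Re}\langle V^*\lambda^\infty(g)Vv,\omega(g)v\rangle \leq 6\eta \leq \eps^2 .
$$
Any isometric extension of $V$ to $H^{\otimes N}$ will do.
\end{proof}

For a countable $G$-set $X$ we let $\lambda_X$ denote the permutation representation on $\ell^2(X)$.

\begin{lemma}\label{Gset}
Let $X$ be a countable $G$-set whose stabilizers have the Haagerup property. Assume that
\begin{enumerate}
\item[$(*)$] for all $F$ and $\eps > 0$ there are a finite set $Y \subseteq X$ and probability measures $m_x \in \Prob(Y)$, $x \in X$, such that $\|gm_x - m_{gx}\|_1 \leq \eps$ for all $g \in F$ and $x \in X$.
\end{enumerate}
Then $\lambda_X \ch \lambda$.
\end{lemma}

\begin{proof}
Fix $F$ and $\eps \in (0,1)$, and apply $(*)$ with $\eps^2$ in place of $\eps$. Let $o_1, \dots, o_r$ represent the orbits which meet $Y$, and for $y \in Go_i$ choose $g_y \in G$ with $g_yo_i = y$. The stabilizer of $o_i$ has a mixing representation with a unit vector which is moved at most $\eps$ by the finitely many elements $g_{gy}^{-1}gg_y$, where $g \in F$ and $y \in Y \cap Go_i$. Induce these $r$ representations to $G$ and let $\pi'$ be the sum. It is mixing, and its space is an orthogonal sum $\bigoplus_{y \in GY} H_y$ with $\pi'(g)H_y = H_{gy}$. Translating the chosen vectors by the $g_y$ we get unit vectors $\eta_y \in H_y$ such that $\|\pi'(g)\eta_y - \eta_{gy}\| \leq \eps$ for $g \in F$ and $y \in Y$. The unit vectors $v'_x = \sum_y m_x(y)^{1/2}\eta_y$ then satisfy $\|\pi'(g)v'_x - v'_{gx}\| \leq 2\eps$ for $g \in F$ and $x \in X$.

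Let $\pi$ be the sum of $\pi'$ and $\lambda \otimes 1_{\ell^2(Y)}$, and set $\xi_y = (1-\eps^2)^{1/2}\eta_y + \eps\,\delta_e \otimes \delta_y$ for $y \in Y$. Then $\pi$ and $(\xi_y)_{y \in Y}$ satisfy the hypotheses of Lemma \ref{key} with $c = \eps^2$. The vector $v_x = \sum_y m_x(y)^{1/2}\xi_y \in L$ is within $\sqrt2\eps$ of $v'_x$. Hence the isometry $U : \ell^2(X) \to \ell^2(X) \otimes L$ given by $U\delta_x = \delta_x \otimes v_x$ satisfies
$$
\|(\lambda_X \otimes \pi)(g)U - U\lambda_X(g)\| \leq 5\eps, \quad g \in F .
$$
Let $N$ and $V$ be as in Lemma \ref{key}. Given a finite-dimensional $W_0 \subseteq \ell^2(X)$, put $\pi_j = \lambda_X \otimes \pi^{\otimes j}$ for $j \leq N$ and $\pi_{N+1} = \lambda_X \otimes \lambda^\infty \simeq \lambda^\infty$. Put $V_j = U \otimes 1$ for $j < N$, $V_N = 1 \otimes V$, and $W_{j+1} = V_j(FW_j)$. By induction $W_j \subseteq \ell^2(X) \otimes L_j$ for $j \leq N$, so this is an $(F,5\eps)$-chain.
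\end{proof}

When $X$ is a point, the lemma says that $\one \ch \lambda$ for every group with the Haagerup property. Such groups are K-amenable by \cite{Tu}, \cite{HK}. We need the same two facts in the generality of Theorem \ref{main}.

\begin{lemma}\label{class}
Let $G$ be as in Theorem \ref{main}. Then $\one \ch \lambda$, and $G$ is K-amenable.
\end{lemma}

\begin{proof}
Assume (a). Passing to the subtree spanned by an orbit, we may assume that the vertex set $X$ is countable. Subdividing the edges, we may assume that there are no inversions, since a group has the Haagerup property when a subgroup of finite index does. Then $G$ is K-amenable by Pimsner's theorem, \cite{P}, because the stabilizers are.

Fix $o \in X$. To see that $\one \ch \lambda_X$ we use the deformation known from \cite{JV} and \cite{PS}. For $z \in [0,1]$ and adjacent vertices $x,y$, let $c_z(x,y)$ be the unitary which fixes the other basis vectors and is given on $\delta_x$ and $\delta_y$ by
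$$
\delta_x \mapsto \sqrt{1-z^2}\,\delta_x - z\delta_y, \qquad \delta_y \mapsto z\delta_x + \sqrt{1-z^2}\,\delta_y .
$$
Since $c_z(y,x) = c_z(x,y)^{-1}$, multiplication along paths defines $c_z(x,y)$ for all $x,y \in X$, and $\pi_z(g) = c_z(o,go)\lambda_X(g)$ is a representation. It depends norm-continuously on $z$ for each $g$, $\pi_0 = \lambda_X$, and $\pi_1$ fixes $\delta_o$. A fine subdivision of $[0,1]$ gives the required chains.

By Lemmas \ref{formal} and \ref{Gset} it remains to check $(*)$. We use a finitely supported variant of the usual averaging along geodesics, cf. Section 5.2 of \cite{BO}. Let $l,n \in \mathbb N$. For $y \in X$ let $y_i$ be the vertex on $[o,y]$ at distance $\min\{i,d(o,y)\}$ from $o$, and set $\zeta(y) = \frac1l\sum_{i=0}^{l-1}\delta_{y_i}$. Moving the base point to a neighbour changes this measure by at most $2/l$, so $\|g\zeta(y) - \zeta(gy)\|_1 \leq 2d(o,go)/l$. Choose finite subtrees $T_0 \subseteq \dots \subseteq T_{n+1}$ containing $o$ such that $FT_k \subseteq T_{k+1}$. Let $r_k(x)$ be the vertex of $T_k$ nearest to $x$ and put
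$$
m_x = \frac1n\sum_{k=1}^n \zeta(r_k(x)) \in \Prob(T_n).
$$
For $g \in F$ we have $T_{k-1} \subseteq gT_k \subseteq T_{k+1}$. Hence $gr_k(x)$ and $r_k(gx)$ both lie on the segment of $[o,gx]$ from $r_{k-1}(gx)$ to $r_{k+1}(gx)$. Each edge belongs to at most two of these segments, and the total variation of $\zeta$ along $[o,gx]$ is at most $2l$. Thus $\|gm_x - m_{gx}\|_1 \leq 2d(o,go)/l + 4l/n$, which proves $(*)$.

Assume (b). An exact group acts amenably on its Stone--\v{C}ech compactification, cf. Section 5.1 of \cite{BO}, and this gives $(*)$ for $X = G/N_i$, $i \geq 1$. Lemma \ref{Gset}, applied to the action of $G/N_{i-1}$ on $X$, shows that $\lambda_{G/N_i} \ch \lambda_{G/N_{i-1}}$. By transitivity $\one \ch \lambda$.

K-amenability follows by a standard induction on $m$, in which exactness plays no role. Let $m \geq 2$ and $Q = G/N_{m-1}$. Since $Q$ has the Haagerup property, $\mathbb C$ lies in the localizing subcategory of $KK^Q$ generated by the algebras induced from finite subgroups, cf. \cite{HK} and Section 8 of \cite{MN}. The $Q$-algebras $P$ for which $P \rtimes G \to P \rtimes_r G$ is a $KK$-equivalence form a localizing subcategory. The preimage in $G$ of a finite subgroup of $Q$ has a normal series of length $m-1$ whose quotients have the Haagerup property, so it is K-amenable. By \cite{C} and Green's imprimitivity theorem our subcategory therefore contains the induced algebras. Hence it contains $\mathbb C$, and $G$ is K-amenable.
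\end{proof}

By a \emph{u.c.p. map} $\rho : G \to B(H)$ we mean the restriction to $G$ of a unital completely positive map on $C^*(G)$. It is \emph{$(F,\eps)$-multiplicative} when $\|\rho(gh) - \rho(g)\rho(h)\| \leq \eps$ whenever $g,h,gh \in F$. We now glue the members of a chain together. As in Voiculescu's proof of the homotopy invariance of quasi-diagonality, \cite{V}, a band structure prevents the errors from accumulating.

\begin{lemma}\label{glue}
Let $\theta$ be a representation of $G$ on $K$ with $\theta \ch \lambda$. Let $F$, $\eps > 0$ and a finite-dimensional subspace $W \subseteq K$ be given. There are $(F,\eps)$-multiplicative u.c.p. maps $\rho_s : G \to B(\ell^2(G) \otimes \ell^2)$, $s \in [0,1]$, and an isometry $V : K \to \ell^2(G) \otimes \ell^2$ such that
\begin{enumerate}
\item[a)] $\rho_0 = \lambda^\infty$;
\item[b)] $\rho_1(g)V\xi = V\theta(g)\xi$ for $g \in F$ and $\xi \in W$;
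\item[c)] $s \mapsto \rho_s(g) - \rho_0(g)$ is a norm-continuous path in $\K$ for every $g \in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n \in \mathbb N$ and $\delta > 0$, and take an $(F^n,\delta)$-chain with $\pi_0 = \theta$, $W_0 = FW$ and $\pi_N = \lambda^\infty$. Use the isometries to regard $H_0 \subseteq \dots \subseteq H_N$, let $V$ be the inclusion $H_0 \subseteq H_N$, and extend each $\pi_j$ to $H_N$ by letting $G$ act trivially on $H_j^\perp$. For $j < N$ and $0 \leq k \leq n$ let $P_{j,k}$ be the projection onto the span of $\pi_j(F^k)W_j$, and set $P_{j,-1} = 0$. Put
$$
f_{-1} = 0, \qquad f_j = \frac1n\sum_{k=0}^{n-1}P_{j,k} \quad (0 \leq j < N), \qquad f_N = 1 .
$$
Let $Q_j$ be the projection onto $W_j$, with $Q_j = 0$ for $j<0$ and $Q_j = 1$ for $j > N$. All these operators commute, and $Q_j \leq f_j \leq Q_{j+1}$. Hence $d_j = (f_j - f_{j-1})^{1/2}$ is supported under $Q_{j+1} - Q_{j-1}$, and $\sum_{j=0}^N d_j^2 = 1$. Define a u.c.p. map by
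$$
\rho(g) = \sum_{j=0}^N d_j\pi_j(g)d_j .
$$
Then $\rho(g) - \pi_N(g)$ has finite rank for all $g$. Since $d_0$ is the identity on $FW$, we have $\rho(g)\xi = \theta(g)\xi$ for $g \in F$ and $\xi \in W$.

Let $g \in F$. For $j < N$ and $0 \leq k < n$,
$$
(1-P_{j,k})\pi_j(g)P_{j,k} = (P_{j,k+1} - P_{j,k})\pi_j(g)(P_{j,k} - P_{j,k-1}).
$$
The sum of these operators over $k$ is a contraction. The same is true for $g^{-1}$, so $\|[f_j,\pi_j(g)]\| \leq 2/n$. The chain condition for $g$ and $g^{-1}$ gives
\begin{equation}\label{close}
\|(\pi_{j+1}(g) - \pi_j(g))P_{j,n}\| \leq \delta, \qquad \|P_{j,n}(\pi_{j+1}(g) - \pi_j(g))\| \leq \delta,
\end{equation}
and hence $\|[f_j,\pi_{j+1}(g)]\| \leq 2/n + 2\delta$. Set $\gamma = (4/n + 2\delta)^{1/2}$. Since $\|x^{1/2} - y^{1/2}\| \leq \|x-y\|^{1/2}$ for positive operators, the commutators of $\pi_j(g)$ with $d_j$ and with $f_j^{1/2}$ have norm at most $\gamma$ for all $j$. Consider
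$$
x_j(g) = \pi_j(g)d_j - d_j\rho(g) = \pi_j(g)d_j - \sum_{|i-j| \leq 1} d_jd_i\pi_i(g)d_i .
$$
The term $d_jd_i\pi_i(g)d_i$ is within $\gamma$ of $d_jd_i^2\pi_i(g)$. When $i \neq j$ the product $d_jd_i$ is supported under $P_{\min\{i,j\},n}$, so by (\ref{close}) we can replace $\pi_i(g)$ by $\pi_j(g)$ at the cost of $\delta$. Thus $\|x_j(g)\| \leq 4\gamma + 2\delta$. Moreover, $x_j(g) = x_j(g)(Q_{j+2} - Q_{j-2})$ and $\sum_j (Q_{j+2} - Q_{j-2}) \leq 4$. For $g,h \in F$ we conclude that
$$
\|\rho(gh) - \rho(g)\rho(h)\| = \Big\|\sum_j d_j\pi_j(g)x_j(h)\Big\| \leq \Big\|\sum_j x_j(h)^*x_j(h)\Big\|^{1/2} \leq 8\gamma + 4\delta .
$$

The same estimate holds for the map $\rho^{(k)}$ built in this way from the shorter chain $\pi_k, \dots, \pi_N$. We have $\rho^{(0)} = \rho$, $\rho^{(N)} = \lambda^\infty$ and
$$
\rho^{(k)}(g) - \rho^{(k+1)}(g) = f_k^{1/2}\pi_k(g)f_k^{1/2} + d_{k+1}\pi_{k+1}(g)d_{k+1} - f_{k+1}^{1/2}\pi_{k+1}(g)f_{k+1}^{1/2}.
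$$
For $g \in F$ this is within $3\gamma$ of $(\pi_k(g) - \pi_{k+1}(g))f_k$, so its norm is at most $3\gamma + \delta$. The piecewise linear path through $\rho^{(N)}, \dots, \rho^{(0)}$ therefore consists of $(F,17\gamma + 7\delta)$-multiplicative u.c.p. maps. It has the stated properties when $n$ is large and $\delta$ is small.
\end{proof}

The following lemma takes the place of Lemma 2.7 in \cite{ST}.

\begin{lemma}\label{homotopy}
Assume that $G$ is K-amenable and that $\one \ch \lambda$. There are an infinite-dimensional Hilbert space $H = \mathbb C \oplus H_0$, tempered representations $\sigma$ on $H$ and $\sigma_0$ on $H_0$, and u.c.p. maps $\nu_{t,s} : G \to B(H)$, $(t,s) \in [1,\infty) \times [0,1]$, such that
\begin{enumerate}
\item[a)] $\nu_{t,0} = \sigma$ for all $t$;
\item[b)] $\nu_{t,1} = \one \oplus \sigma_0$ for all $t$;
\item[c)] $(t,s) \mapsto \nu_{t,s}(g) - \sigma(g)$ is a norm-continuous map into $\K$ for all $g \in G$;
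\item[d)] $\lim_{t \to \infty}\sup_s \|\nu_{t,s}(gh) - \nu_{t,s}(g)\nu_{t,s}(h)\| = 0$ for all $g,h \in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By K-amenability there are tempered representations $\tau$ and $\tau_0$ such that $\tau$ and $\one \oplus \tau_0$ act on the same space, agree modulo $\K$, and form a pair which represents $0$ in $KK(C^*(G),\mathbb C)$; see \cite{C} or Lemma 2.5 of \cite{ST}. Let $\theta$ be a faithful unital representation of $C^*(G)$ of infinite multiplicity, on a space $K$. Set $\alpha = \tau \oplus \theta$ and $\beta = \one \oplus \tau_0 \oplus \theta$. These are faithful unital representations of $C^*(G)$ with no non-zero compact operators in their ranges, and $[\alpha,\beta] = 0$. For such a pair Theorem 3.12 of \cite{DE} provides a norm-continuous path of unitaries $u_r \in 1 + \K$, $r \geq 0$, with
\begin{equation}\label{DE}
\lim_{r \to \infty}\|u_r\alpha(g) - \beta(g)u_r\| = 0, \quad g \in G .
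\end{equation}
We may assume that $u_0 = 1$. The task is to get rid of $\theta$, which need not be tempered.

Choose increasing sets $F_n$ with union $G$ and increasing finite-dimensional subspaces $W_n$ with dense union in $K$. Since $\theta \ch \lambda$ by Lemma \ref{formal}, we can apply Lemma \ref{glue} to $F_n$, $1/n$ and $W_n$ to get $\rho^n_s$ and $V_n$. Let $h_n : [1,\infty) \to [0,1]$ be continuous, with $h_n(t) = 1$ when $|t-n| \leq 1$ and $h_n(t) = 0$ when $|t-n| \geq 2$. Set
$$
\Theta_{t,s} = \bigoplus_{n=1}^\infty \rho^n_{sh_n(t)} .
$$
Then $\Theta_{t,0}$ is a fixed multiple $\Theta$ of $\lambda$. Only the summands with $|t-n| < 2$ differ from $\lambda^\infty$, so $\Theta_{t,s}$ satisfies c) and d), with $\Theta$ in place of $\sigma$. Regard $V_n$ as an isometry into the $n$th summand and define isometries
$$
V_t = (n+1-t)^{1/2}V_n + (t-n)^{1/2}V_{n+1}, \quad t \in [n,n+1].
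$$
Then $\Theta_{t,1}(g)V_t - V_t\theta(g) \to 0$ strongly as $t \to \infty$, for each $g$.

Put $U_t = 1 \oplus V_t$, $\alpha_t = \tau \oplus \Theta_{t,1}$ and $\beta_t = \one \oplus \tau_0 \oplus \Theta_{t,1}$. For each $g$ the operators
$$
\Delta_t(g) = \alpha_t(g)U_t - U_t\alpha(g) = \beta_t(g)U_t - U_t\beta(g)
$$
are uniformly bounded and tend strongly to $0$. Hence $\|\Delta_t(g)x\| \to 0$ uniformly for $x$ in any norm-compact subset of $\K$. By a diagonal argument there is a continuous function $r(t) \geq 0$ which tends to $\infty$ so slowly that $x_t = u_{r(t)} - 1$ satisfies $\|\Delta_t(g)x_t\| + \|\Delta_t(g)x_t^*\| \to 0$ for all $g$. Consider the unitaries
$$
w_{t,s} = 1 + U_t(u_{sr(t)} - 1)U_t^* \in 1 + \K .
$$
Since $\alpha_t(g) - \beta_t(g) = U_t(\alpha(g) - \beta(g))U_t^*$, we have
\begin{align*}
w_{t,1}\alpha_t(g) - \beta_t(g)w_{t,1} = {}& U_t\left(u_{r(t)}\alpha(g) - \beta(g)u_{r(t)}\right)U_t^* \\
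&+ U_tx_t\Delta_t(g^{-1})^* - \Delta_t(g)x_tU_t^* ,
\end{align*}
and this tends to $0$ in norm by (\ref{DE}) and the choice of $r(t)$.

Set $\sigma = \tau \oplus \Theta$ and $\sigma_0 = \tau_0 \oplus \Theta$. For each $t$ we concatenate four paths: $\tau \oplus \Theta_{t,s}$, then $\Ad w_{t,s} \circ \alpha_t$, then the line segment from $\Ad w_{t,1} \circ \alpha_t$ to $\beta_t$, and finally $\one \oplus \tau_0 \oplus \Theta_{t,1-s}$. The result has the properties a)--d).
\end{proof}

Now let $A$, $B$ and $\varphi$ be as in Theorem \ref{main}, and let $u_g \in M(A)$ be the canonical unitaries. A representation $\rho$ of $G$ on $H$ defines a $*$-homomorphism
$$
\tilde\rho : A \to A \otimes B(H), \qquad \tilde\rho(du_g) = du_g \otimes \rho(g), \quad d \in D,\ g \in G.
$$
This follows from the universal property for the full crossed product, and from Fell's absorption principle for the reduced one. By Stinespring's theorem the same formula defines a completely positive contraction when $\rho$ is only a u.c.p. map. Write $\K = \K(H)$ and set
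$$
\varphi_\rho = (\varphi \otimes \id) \circ \tilde\rho : A \to Q(B) \otimes B(H) \subseteq M(Q(B) \otimes \K).
$$
Let $\mathcal M = M(M(B) \otimes \K) \subseteq M(B \otimes \K)$, and let $\kappa : \mathcal M \to M(Q(B) \otimes \K)$ be the strictly continuous surjection which extends $q \otimes \id$. We say that a map is \emph{liftable} when it has a completely positive contractive lift. For maps defined on a separable $C^*$-algebra, nuclear contractions are liftable by \cite{CE}, and pointwise norm limits of liftable maps are liftable by \cite{A}.

\begin{lemma}\label{cplift}
If $\sigma$ is a tempered representation, then $\varphi_\sigma$ is liftable through $\kappa$.
\end{lemma}

\begin{proof}
We show first that $(1 \otimes p)\tilde\sigma(\cdot)(1 \otimes p) : A \to A \otimes p\K p$ is nuclear for every finite rank projection $p$. Suppose that $\sigma = \lambda$ and that $p$ is the projection onto $\ell^2(S)$ for a finite set $S \subseteq G$. Let $\mathbb E : A \to D$ be the canonical conditional expectation. Our map is then the composition of the completely positive contractions
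$$
a \mapsto \left(\mathbb E(u_g^*au_h)\right)_{g,h \in S} \quad \text{and} \quad (d_{g,h}) \mapsto (u_gd_{g,h}u_h^*),
$$
so it factors through the nuclear algebra $M_{|S|}(D)$. In general $p\sigma(\cdot)p$ is a pointwise limit of compressions of $\lambda^\infty$ by isometries into spaces of the form $\ell^2(S) \otimes \mathbb C^n$, and the claim follows.

Given $F$ and $\eps > 0$, a quasi-central approximate unit yields positive finite rank operators $d_j$ with $\sum_{j=1}^\infty d_j^2 = 1$ such that $\rho(g) = \sum_j d_j\sigma(g)d_j$ is within $\eps$ of $\sigma(g)$ for $g \in F$, cf. \cite{A}. Let $p_j$ be the support projection of $d_j$. By the first paragraph the compression of $\varphi_\sigma$ by $1 \otimes p_j$ has a completely positive contractive lift $L_j : A \to M(B) \otimes p_j\K p_j$. The strictly convergent sum $\sum_j (1 \otimes d_j)L_j(\cdot)(1 \otimes d_j)$ is a completely positive contraction which lifts $\varphi_\rho$. Thus $\varphi_\sigma$ is a pointwise limit of liftable maps.
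\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{class} we can choose $H$, $\sigma$, $\sigma_0$ and $\nu_{t,s}$ as in Lemma \ref{homotopy}. By Lemma \ref{cplift} and Kasparov's version of Stinespring's theorem, \cite{K}, there is a $*$-homomorphism $\Lambda : A \to M_2(\mathcal M)$ whose upper left corner lifts $\varphi_\sigma$. Since $\varphi_\sigma$ is multiplicative, $\kappa \circ \Lambda = \varphi_\sigma \oplus \chi$ for some $*$-homomorphism $\chi$.

Set $I = M_2(M(B) \otimes \K)$ and $B' = M_2(B \otimes \K)$. Then $B' = I \cap \ker\kappa$, so the subalgebra $M_2(\mathcal M)/B'$ of $Q(B')$ embeds isometrically into
$$
M_2(\mathcal M)/I \ \oplus \ M_2\left(M(Q(B) \otimes \K)\right).
$$
We refer to the two components of an element as its coordinates. By c) of Lemma \ref{homotopy}, $\varphi_{\nu_{t,s}}(a) - \varphi_\sigma(a) \in Q(B) \otimes \K$ for all $a \in A$. As $M_2(Q(B) \otimes \K) = I/B'$, we can define
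$$
\Psi_t(a)(s) = q(\Lambda(a)) + \left(\left(\varphi_{\nu_{t,s}}(a) - \varphi_\sigma(a)\right) \oplus 0\right) \in M_2(\mathcal M)/B' .
$$
The coordinates of this element are $\Lambda(a) + I$ and $\varphi_{\nu_{t,s}}(a) \oplus \chi(a)$. Hence $a \mapsto \Psi_t(a)(s)$ is a completely positive contraction. It is continuous in $(t,s)$ and asymptotically multiplicative, uniformly in $s$; this follows from c) and d) for the elements $du_g$, and then by density for all elements. So $\Psi_t : A \to C([0,1],Q(B'))$ is an asymptotic homomorphism. At $s = 0$ it is $q \circ \Lambda$, and at $s = 1$ it is a $*$-homomorphism $\psi$ which does not depend on $t$. By Lemma \ref{lifting}, $\psi$ is asymptotically split.

Let $p_0$ be the projection of $H = \mathbb C \oplus H_0$ onto $\mathbb C$, and let $p = (1 \otimes p_0) \oplus 0 \in I$. The coordinates show that $q(p)$ commutes with $\psi(A)$ and that $q(p)\psi(a) = (\varphi(a) \otimes p_0) \oplus 0$. The ranges of $p$ and $1-p$ are the Hilbert $B$-modules $B$ and $B \otimes (H_0 \oplus H)$, and the latter is isomorphic to $B$ because $B$ is stable. Under the resulting isomorphism $B' \simeq M_2(B)$ we have $\psi = \varphi \oplus \varphi'$, where $\varphi' = q(1-p)\psi(\cdot)$.

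It remains to see that $\varphi'$ is invertible, or equivalently liftable. Let $L$ be a completely positive contractive lift of $\varphi_{\sigma_0}$, as in Lemma \ref{cplift}, with values in the corner of $\mathcal M$ given by $H_0$. Let $(f_n)$ be an approximate unit in $\K(H_0)$ which is quasi-central for $\sigma_0(G)$, and set $e_n = (1 \otimes f_n) \oplus 0 \in I$. Consider the completely positive contractions
$$
L_n(a) = (1-p-e_n)^{1/2}\Lambda(a)(1-p-e_n)^{1/2} + e_n^{1/2}(L(a) \oplus 0)e_n^{1/2} .
$$
Both $q(L_n(a))$ and $\varphi'(a)$ have first coordinate $\Lambda(a) + I$. For $a = du_g$ their second coordinates are $(\varphi(a) \otimes y_n) \oplus \chi(a)$ and $(\varphi(a) \otimes \sigma_0(g)) \oplus \chi(a)$, where
$$
y_n = (1-p_0-f_n)^{1/2}\sigma(g)(1-p_0-f_n)^{1/2} + f_n^{1/2}\sigma_0(g)f_n^{1/2} .
$$
Since $\sigma(g) - (1 \oplus \sigma_0(g))$ is compact, $y_n \to \sigma_0(g)$ in norm. Thus $q \circ L_n \to \varphi'$ pointwise, and $\varphi'$ is liftable.
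\end{proof}

\bigskip

Theorems \ref{T} and \ref{noninv} are both derived from the following extension. We write $\|\cdot\|_2$ for the unnormalized Hilbert--Schmidt norm.

\begin{lemma}\label{hyper}
Let $\Gamma$ be a hyperlinear subgroup of a countable group $G$. There is an extension $\varphi$ of $C^*_r(G)$ by a separable stable $C^*$-algebra with the following property. If $\varphi$ is semi-invertible, then there are an equi-continuous asymptotic homomorphism $\pi_t : C^*_r(G) \to B(H)$ and mutually orthogonal non-zero finite rank projections $P_n$ on $H$ such that
\begin{equation}\label{HS}
\lim_{n \to \infty}\frac{\|P_n\pi_t(\lambda(g))P_n\|_2}{\|P_n\|_2} = 1 \quad \text{for all } g \in \Gamma \text{ and } t \geq 1 .
\end{equation}
\end{lemma}

\begin{proof}
Hyperlinearity provides a unital $*$-homomorphism $C^*_r(\Gamma) \to \prod_n M_{k_n}/J$, where $J$ is the ideal of sequences with $k_n^{-1/2}\|x_n\|_2 \to 0$. Compose it with the conditional expectation $C^*_r(G) \to C^*_r(\Gamma)$ and with the canonical surjection $\mu : C^*(\mathbb F) \to C^*_r(G)$, where $\mathbb F$ is the free group on the set $G$. Since $C^*(\mathbb F)$ has the lifting property, cf. Section 13.1 of \cite{BO}, the composition lifts to a sequence of unital completely positive maps $C^*(\mathbb F) \to M_{k_n}$. Let $\Pi$ be the direct sum of their Stinespring representations, on a space $H'$, and let $P_n$ be the projection onto $\mathbb C^{k_n}$ in the $n$th summand.

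Set $B_0 = \Pi(\ker\mu) + \K(H')$. Then $\Pi$ maps into $M(B_0) \subseteq B(H')$ and induces an extension $\varphi_0 : C^*_r(G) \to Q(B_0)$. We have $\|P_nbP_n\|_2/\|P_n\|_2 \to 0$ for $b \in B_0$, and consequently $\|P_nxP_n\|_2/\|P_n\|_2 \to 1$ for every lift $x$ of $\varphi_0(\lambda(g))$ with $g \in \Gamma$. Let $\varphi = \varphi_0 \otimes e_{11}$, an extension by $B = B_0 \otimes \K$. If $\varphi \oplus \psi$ is asymptotically split, it has an equi-continuous asymptotic splitting $\pi_t$ with values in $M_2(M(B)) \subseteq B(H' \otimes \ell^2 \otimes \mathbb C^2)$. The compression of $\pi_t(\lambda(g))$ to the first copy of $H'$ lifts $\varphi_0(\lambda(g))$, and (\ref{HS}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noninv}]
By Theorem \ref{main} we get $\pi_t$ and $P_n$ as in Lemma \ref{hyper}, with $\Gamma = G$. We turn $\pi_t$ into an extension by the folding construction of Manuilov and Thomsen, cf. Section 2 of \cite{MT5}. Choose $t_j \to \infty$ such that $\|\pi_{t_{j+1}}(a) - \pi_{t_j}(a)\| \to 0$ for all $a$. Let $(a_i)$ be dense in $C^*_r(G)$ and let $(g_i)$ enumerate $G$. Starting with $f_0 = 0$, we choose increasing indices $n_j$ and positive finite rank contractions $f_j$ recursively. First choose $R_j = P_{n_j}$ such that $\|f_{j-1}R_j\| \leq 1/j$ and
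$$
\|R_j\pi_{t_j}(\lambda(g_i))R_j\|_2 \geq (1 - 1/j)\|R_j\|_2, \quad i \leq j .
$$
Then choose $f_j$ to act as a unit on $f_{j-1}$, on $R_j$ and on the first $j$ vectors of an orthonormal basis, and such that $\|[f_j,\pi_{t_j}(a_i)]\| \leq 1/j$ for $i \leq j$.

Set $d_j = (f_j - f_{j-1})^{1/2}$. Then $\sum_j d_j^2 = 1$, $d_id_j = 0$ for $|i-j| \geq 2$, and $\|[d_j,\pi_{t_j}(a)]\| \to 0$ for all $a$. Therefore
$$
\psi(a) = q\Big(\sum_j d_j\pi_{t_j}(a)d_j\Big)
$$
is an extension of $C^*_r(G)$ by $\K$. Assume that it is invertible. It then has a lift $V^*\sigma(\cdot)V$, where $\sigma$ is a tempered representation and $V$ is a contraction. Since $\|d_jR_j - R_j\| \to 0$ and $\|R_jxR_j\| \to 0$ for compact $x$, we have $\|R_jV^*\sigma(g)VR_j\|_2/\|R_j\|_2 \to 1$ for all $g$. The operators $T_j = VR_jV^*/\|R_j\|_2$ satisfy $\|T_j\|_2 \leq 1$ and
$$
\operatorname{Tr}\left(\sigma(g)T_j\sigma(g)^*T_j\right) = \|R_jV^*\sigma(g)VR_j\|_2^2/\|R_j\|_2^2 \to 1 .
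$$
So the tempered representation $\sigma \otimes \overline\sigma$ has almost invariant vectors, which is impossible since $G$ is not amenable.
\end{proof}

The proof of Theorem \ref{T} follows \cite{W} and \cite{MT3} in playing property (T) against the connectedness of $[1,\infty)$. Since a hyperlinear group need not have any non-trivial finite-dimensional representations, we work with almost invariant projections and keep their ranks under control.

Let $\Gamma = \mathbb F/N$ have property (T), where $\mathbb F$ is now free on a finite set $S$. Fix $C_0 \geq 1$ such that every vector $\xi$ in a representation of $\Gamma$ is within $C_0\max_{s \in S}\|s\xi - \xi\|$ of an invariant vector, and set $C = 3C_0$. Given representations $u$ and $v$ of $\mathbb F$ and a finite rank operator $T$ from the space of $v$ to that of $u$, we put
$$
\partial(T) = \max_{s \in S}\|u_sT - Tv_s\|_2 .
$$

\begin{lemma}\label{improve}
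For every $\delta > 0$ there are a finite set $R \subseteq N$ and a $\delta' > 0$ such that the following holds for all $u$ and $v$. If $T$ is a non-zero finite rank partial isometry with $\|u_rT - Tv_r\|_2 \leq \delta'\|T\|_2$ for $r \in R$, then there is a finite rank partial isometry $T'$ with
$$
\partial(T') \leq \delta\|T\|_2 \quad \text{and} \quad \|T' - T\|_2 \leq C\partial(T) + \delta\|T\|_2 .
$$
If $u = v$ and $T$ is a projection, then $T'$ can be taken to be a projection.
\end{lemma}

\begin{proof}
Let $\eps > 0$. By property (T), a high power $M \in \mathbb C\mathbb F$ of the lazy simple random walk on $S \cup S^{-1}$ satisfies
$$
\max_{s \in S}\|sM\xi - M\xi\| < \eps \quad \text{and} \quad \|M\xi - \xi\| < C_0\max_{s \in S}\|s\xi - \xi\| + \eps
$$
for all unit vectors $\xi$ in representations of $\Gamma$. These inequalities define an open set of states on $C^*(\mathbb F)$ which contains all states that are equal to $1$ on $N$. By compactness there are $R$ and $\delta'$ such that they hold for every unit vector $\xi$ in a representation of $\mathbb F$ with $\|r\xi - \xi\| \leq \delta'$ for $r \in R$. Apply this to $T/\|T\|_2$ and the representation $u \otimes \overline v$. We get a finite rank contraction $X = MT$ with
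$$
\|X\|_2 \leq \|T\|_2, \qquad \partial(X) \leq \eps\|T\|_2, \qquad \|X - T\|_2 \leq C_0\partial(T) + \eps\|T\|_2 .
$$

Let $X = w|X|$ be the polar decomposition and set $T_a = w1_{[a,1]}(|X|)$ for $a \in [1/3,2/3]$. The $\ell^2$-distance between the sequences of singular values of $X$ and $T$ is at most $\|X - T\|_2$, and $|x - 1_{[a,1]}(x)| \leq 2\operatorname{dist}(x,\{0,1\})$ for $x \in [0,1]$. Hence $\|T_a - X\|_2 \leq 2\|X - T\|_2$, and so $\|T_a - T\|_2 \leq C\partial(T) + 3\eps\|T\|_2$.

We choose $a$ by Connes' averaging argument, \cite{Co}. Let $Y = \left(\begin{smallmatrix} 0 & X \\ X^* & 0\end{smallmatrix}\right)$, $p_a = 1_{[a,1]}(Y)$ and $U = u_s \oplus v_s$, where $s \in S$. The upper right corner of $p_a$ is $T_a/2$, and $\rank p_{1/3} \leq 9\|T\|_2^2$. In an eigenbasis of $Y$, with eigenvalues $y_i$, we find that
\begin{align*}
\int_{1/3}^{2/3}\|[U,p_a]\|_2^2\,da &\leq \sum_{\max\{y_i,y_j\} \geq 1/3}|U_{ij}|^2|y_i - y_j| \\
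&\leq \|[U,Y]\|_2\left(2\rank p_{1/3}\right)^{1/2} \leq 6\eps\|T\|_2^2 .
\end{align*}
Summing over $s$ we obtain an $a$ with $\partial(T_a)^2 \leq 72|S|\eps\|T\|_2^2$. Thus $T' = T_a$ works when $\eps$ is small enough. If $u = v$ and $T$ is a projection, then $X \geq 0$ and $T_a$ is a projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Let $\Gamma = \mathbb F/N$ be the subgroup in question, and assume that the extension from Lemma \ref{hyper} is semi-invertible. Let $\pi_t$ and $P_n$ be as in that lemma. For large $t$, functional calculus gives a continuous path of projections $e_t$ and continuous paths of unitaries $u^t_s \in e_tB(H)e_t$, $s \in S$, such that $\|e_t - \pi_t(1)\| \to 0$ and $\|u^t_s - \pi_t(\lambda(s))\| \to 0$. They define representations $u^t$ of $\mathbb F$ on $e_tH$. We say that a non-zero finite rank projection $p$ on this space is \emph{$\gamma$-invariant at time $t$} when $\|[u^t_s,p]\|_2 \leq \gamma\|p\|_2$ for all $s \in S$.

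Set $\eta = 1/(100C)$. There is a $4\eta$-invariant projection at every sufficiently large time $t$. Indeed, let $\eps > 0$ and suppose that $\|u^t_s - \pi_t(\lambda(s))\| \leq \eps$ for $s \in S$. By (\ref{HS}), some $P = P_n$ satisfies $\|Pu^t_sP\|_2 \geq (1-2\eps)\|P\|_2$ for all $s \in S$. Then $\|[u^t_s,P]\|_2^2 \leq 8\eps\|P\|_2^2$ and $\|(1-e_t)P\|_2^2 \leq 4\eps\|P\|_2^2$. Hence the projection $1_{[1/2,1]}(e_tPe_t)$ is within $8\sqrt\eps\|P\|_2$ of $P$ in Hilbert--Schmidt norm, and it is $4\eta$-invariant when $\eps$ is small.

After conjugation by a continuous path of unitaries we may regard all the $u^t$ as representations on one space $H_0$. Note that $\|u^t_r - 1\| \to 0$ for $r \in N$.

Let $R_1,\delta_1'$ be given by Lemma \ref{improve} for $\delta = \eta$. Choose $0 < \gamma \leq \min\{\eta,\delta_1'\}/2$ such that $(2|r|+1)\gamma \leq \delta_1'/4$ for $r \in R_1$, where $|r|$ is the word length. Let $R_2,\delta_2'$ be given by Lemma \ref{improve} for $\delta = \gamma/2$. Fix $t_0$ such that $\|u^t_r - 1\| \leq \min\{\gamma,\delta_2'/2\}$ for all $t \geq t_0$ and $r \in R_1 \cup R_2$. Lemma \ref{improve}, applied with $R_2$ and $\delta_2'$, yields the following.
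\begin{enumerate}
\item[$(**)$] If $p'$ is $4\eta$-invariant at a time $t \geq t_0$, then there is a projection $p''$ which is $\gamma$-invariant at time $t$ and satisfies $\|p'' - p'\|_2 \leq \frac{1}{20}\|p'\|_2$.
\end{enumerate}
In particular $\gamma$-invariant projections exist. Let $k$ be the least rank of a projection which is $\gamma$-invariant at some time $t \geq t_0$. Let $p$ be such a projection of rank $k$, and let $t_1$ be the corresponding time.

Let $v_s$ be a unitary on $pH_0$ in a polar decomposition of $pu^{t_1}_sp$. This defines a representation $v$ of $\mathbb F$. For $T : pH_0 \to H_0$ we write $\partial_t(T)$ for $\partial(T)$ computed with $u^t$ and $v$. The inclusion $\iota : pH_0 \to H_0$ has $\partial_{t_1}(\iota) \leq 2\gamma\sqrt k$, and hence $\|v_r - 1\|_2 \leq (2|r|+1)\gamma\sqrt k$ for $r \in R_1$. It follows that every partial isometry $T : pH_0 \to H_0$ with $\|T\|_2 \geq \sqrt k/2$ satisfies
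\begin{equation}\label{rel}
\|u^t_rT - Tv_r\|_2 \leq \gamma\|T\|_2 + \tfrac14\delta_1'\sqrt k \leq \delta_1'\|T\|_2, \quad r \in R_1,\ t \geq t_0 .
\end{equation}

We claim that for every $t \geq t_1$ there is a partial isometry $T : pH_0 \to H_0$ with
\begin{equation}\label{claim}
\partial_t(T) \leq \eta\sqrt k \quad \text{and} \quad \|T\|_2 \geq \tfrac{9}{10}\sqrt k .
\end{equation}
For $t = t_1$ we take $\iota$. By continuity it suffices to pass from $t$ to any $t' \geq t_1$ with $\max_s\|u^{t'}_s - u^t_s\| \leq \eta$. Let $T$ satisfy (\ref{claim}) at time $t$. Then $\partial_{t'}(T) \leq 2\eta\sqrt k$, so by (\ref{rel}) and Lemma \ref{improve} there is a partial isometry $T'$ with $\partial_{t'}(T') \leq \eta\sqrt k$ and $\|T' - T\|_2 \leq \frac{3}{100}\sqrt k$. In particular $\|T'\|_2 \geq \sqrt k/2$, so $T'{T'}^*$ is $4\eta$-invariant at time $t'$. Now $(**)$ and the minimality of $k$ give $\frac{21}{20}\|T'\|_2 \geq \sqrt k$. Thus $T'$ satisfies (\ref{claim}) at time $t'$, and the claim is proved.

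By (\ref{claim}) there is at every time $t \geq t_1$ a $4\eta$-invariant projection $TT^*$ of rank at most $k$. Let $t \to \infty$ along a free ultrafilter on $\mathbb N$. On the ultrapower of $H_0$ the $u^t$ define a representation $u$ of $\Gamma$. It is tempered, because the asymptotic homomorphism $\pi_t$ extends it to $C^*_r(\Gamma) \subseteq C^*_r(G)$. Since the ranks are bounded, our projections define a non-zero finite rank projection which is $4\eta$-invariant for $u$. As $4\eta C_0 < 1$, the tempered representation $u \otimes \overline u$ has a non-zero invariant vector. Hence $\Gamma$ is amenable, which is impossible for an infinite group with property (T).
\end{proof}

\bigskip

We conclude by identifying the group of extensions. Let $\Ext^{-1}(A,B) \simeq KK^1(A,B)$ be the group of invertible extensions modulo the split ones, and let $\Ext^{-1/2}(A,B)$ be the group of semi-invertible extensions modulo the asymptotically split ones, cf. \cite{MT2}.

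\begin{thm}\label{iso}
Let $A$ and $B$ be as in Theorem \ref{main}. Every extension of $A$ by $B$ defines an element of $\Ext^{-1/2}(A,B)$, and the natural map $\Ext^{-1}(A,B) \to \Ext^{-1/2}(A,B)$ is an isomorphism.
\end{thm}

\begin{proof}
The first assertion and the surjectivity follow from Theorem \ref{main}. For the injectivity assume first that $B$ is separable. Since $G$ is K-amenable, the unit of $KK^G(\mathbb C,\mathbb C)$ is represented by a Fredholm module whose two representations $\tau_\pm$ are tempered. Hence the unit of $KK(A,A)$ is represented by a Kasparov module with left actions $\tilde\tau_\pm$. These are nuclear in the sense of \cite{Sk} by the first paragraph of the proof of Lemma \ref{cplift}, so $A$ is K-nuclear. The canonical map $KK^1(A,B) \to E(SA,B)$ is therefore an isomorphism, cf. Section 25.6 of \cite{Bl}. This map is given by the Connes--Higson construction, which factors through $\Ext^{-1/2}(A,B)$ by \cite{MT1}. This proves the injectivity.

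For general $B$, let $\varphi$ be an invertible extension which is trivial in $\Ext^{-1/2}(A,B)$. Choose a separable $C^*$-algebra $M \subseteq M(B)$ containing a strictly positive element of $B$, a non-degenerate copy of $\K$, the range of a completely positive lift of $\varphi$, and the isometries, unitaries and equi-continuous asymptotic splittings which witness the triviality. Then $B_0 = M \cap B$ is separable and stable, and $\varphi$ is induced from an invertible extension by $B_0$ which is trivial in $\Ext^{-1/2}(A,B_0)$. By the separable case $[\varphi] = 0$ in $\Ext^{-1}(A,B)$.
\end{proof}

When $G$ has the Haagerup property, $C^*_r(G)$ and $C^*(G)$ satisfy the universal coefficient theorem by \cite{Tu}. For these algebras the group in Theorem \ref{iso} is therefore determined by $K$-theory.

\end{document}
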